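# Renormalized expansions for matrix models in four and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The planar series of the quartic Hermitian matrix model on $\mathbb Z^d$ is studied for $d\ge4$ and small bare mass. The renormalized expansion is proved to converge at the critical point, and the string susceptibility is determined exactly. It is $1/2$ for $d=4$ and $2-d/2$ for $d\ge5$. For $d=4$ the leading asymptotics of the critical mass is obtained in closed form from the renormalization group functions.

## 1. Introduction

The planar limit of a $d$-dimensional matrix model is a sum over random surfaces, with matter of central charge $c=d$. It has been solved for $d=0$ and $d=1$.$^{1)}$ For $c>1$ the continuum exponents become complex.$^{2)}$ Hikami$^{3)}$ rewrote the planar series as an expansion in the renormalized propagator. He obtained an exact $\beta$-function for $d=0$, and estimated the string susceptibility $\gamma_{st}$ of several other models from low orders.

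For $c>1$ the branched polymer value $\gamma_{st}=1/2$ is expected from large-$d$ and conditional arguments,$^{4)}$ and from a renormalization group scenario.$^{5)}$ It has been derived for models with added touching interactions or block weights,$^{6)}$ and for vector models.$^{7)}$ The planar theory in $d=4$ was constructed at small renormalized coupling by 't Hooft and Rivasseau,$^{8)}$ but this does not determine the singularity of the bare series. Its double-trace coupling has been studied in approximations.$^{9)}$ We know of no proof of the value of $\gamma_{st}$ for the quartic matrix field theory in any $d>1$.

Here we carry out the renormalized expansion to all orders for

$$H=\sum_{x\in\mathbb Z^d}{\rm tr}\Big[\frac12\sum_{i=1}^d\big(M(x+e_i)-M(x)\big)^2+\frac{a_0}2M(x)^2+\frac gNM(x)^4\Big],\tag{1.1}$$

where $M(x)$ is an $N\times N$ Hermitian matrix. Put $\lambda=-4g$, and let $f=\sum_{n\ge1}f_n\lambda^n$ be the planar series of $N^{-2}\ln Z$ per site. We prove the following for every sufficiently small fixed $a_0>0$.

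For $d=4$, with a constant $\mathcal A>0$,

$$f_n\sim\mathcal A\,\lambda_c^{-n}n^{-5/2},\qquad\gamma_{st}=\frac12 .\tag{1.2}$$

The renormalized squared mass $a_c$ at the critical point is positive, and

$$\lim_{a_0\to0}\lambda_c\ln\frac1{a_c}=8\pi^2\Big(1-e^{-\sqrt2\arctan\sqrt2}\Big).\tag{1.3}$$

For $d\ge5$ we have $a_c=0$ and

$$f_n\asymp\lambda_c^{-n}n^{-1-d/2},\qquad\gamma_{st}=2-\frac d2 .\tag{1.4}$$

Here $\asymp$ means that the ratio lies between two positive constants, and $\gamma_{st}$ is defined by the power $n^{\gamma_{st}-3}$.

Section 2 sets up the expansion, and §3 gives a criterion for a square root singularity. In §4 we derive the renormalization group inequalities for $d=4$, and in §5 we use them to locate the critical point. The case $d\ge5$ is treated in §6.

## 2. Renormalized expansion in $d$ dimensions

Momentum integrals are over $[-\pi,\pi]^d$ with total measure one. A tilde denotes a function in position space. The letter $B$ denotes constants which depend only on $d$ and may change from line to line. We take $a_0\le1$ and write

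$$\epsilon(p)=\sum_i2(1-\cos p_i),\qquad C_a(p)=\frac1{a+\epsilon(p)},\qquad\Pi(a)=\int C_a^2\,dp.$$

Every planar diagram with $k$ vertices has weight $\lambda^k$. Our propagators are nonnegative in both position and momentum space. Hence the amplitude of any diagram satisfies

$$0\le A(p_1,p_2,\dots)\le A(0,0,\dots),\tag{2.1}$$

and it increases when a propagator is increased pointwise in momentum space.

Let $G$ be the full planar propagator and $\Sigma$ the self-energy. Cutting the root line of a rooted vacuum diagram gives

$$G=\frac1{a_0+\epsilon-\Sigma},\qquad Y\equiv4\lambda\frac{df}{d\lambda}=\int(a_0+\epsilon)\,G\,dp-1.\tag{2.2}$$

We call a connected four-valent planar map *irreducible* if every nonempty proper set of vertices is joined to the rest by at least four lines. Let $b_k$ count irreducible maps with $k$ vertices and an oriented root line. It is known$^{10)}$ that $b_k=2,1,2,6,22,\dots$, and that there are at most $12^k$ rooted four-valent planar maps in all. The renormalized expansion is

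$$\Sigma(p)=\sum_{(D,e)}\lambda^{|D|}A(D\setminus e;\,p).\tag{2.3}$$

The sum is over rooted irreducible maps, $|D|$ is the number of vertices, the root $e$ is cut into two legs, and every other line carries $G$. For $d=0$ this is the saddle point equation of ref. 3).

Let $\lambda_c$ be the radius of convergence of $G(0)$. It is positive by the bound $12^k$. For $0\le\lambda<\lambda_c$ the renormalized squared mass

$$a=a(\lambda)=1/G(0)=a_0-\Sigma(0)$$

is positive, continuous and decreasing. Its limit at $\lambda_c$ is $a_c$. The tadpole diagrams give $\Sigma(0)\ge2\lambda/(a_0+4d)$, so

$$\lambda_c\le Ba_0.\tag{2.4}$$

Thus all couplings which occur are small when $a_0$ is small.

Put $w(x)=1_{|x|=1}+\tilde\Sigma(x)\ge0$. Then

$$\frac1{G(p)}=a+\sum_xw(x)(1-\cos p\cdot x),\qquad\text{so}\qquad G\le C_a.\tag{2.5}$$

We also need $\zeta=\sum_xx_1^2\tilde\Sigma(x)$, which is finite for $\lambda<\lambda_c$. Indeed, in a bare diagram of order $n$, $x$ is a sum of at most $2n$ displacements along a path, and $|\partial_1^2C_{a_0}|\le{\rm const}\cdot C_{a_0}$. The second moment of the diagram is therefore at most ${\rm const}\cdot n^2$ times its amplitude at $p=0$.

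We have $\sum_xw(x)x_1^2=2+\zeta$. The Schwarz inequality and $\sin^2\theta\le2(1-\cos\theta)$ give $|\partial_1(1/G)|^2\le2(2+\zeta)/G$. Hence

$$|\partial_1G|\le\sqrt{2(2+\zeta)}\;G^{3/2},\qquad|\partial_1^2G|\le5(2+\zeta)\,G^2.\tag{2.6}$$

Finally, lattice symmetry gives $\Sigma(0)-\Sigma(p)\le\zeta|p|^2/2\le B\zeta\epsilon(p)$, so that

$$G\ge C_a/(1+B\zeta).\tag{2.7}$$

## 3. Critical point and the string susceptibility

The variation of (2.3) under an even change of $G$ is $\delta\Sigma(p)=\int K(p,q)\,\delta G(q)\,dq$, where

$$K(p,q)=\sum_{(D,e)}\sum_{e'\ne e}\lambda^{|D|}A(D\setminus\{e,e'\};\,p,q).\tag{3.1}$$

We average over the two orientations of $e'$, so $K$ is symmetric. Its first term is $2\lambda$.

The term of order $k$ in (2.3) has $2k-1$ lines. Therefore both $\Sigma$ and $\lambda h_0$ are at most $\int K(p,q)G(q)\,dq$, where $h_0$ is the derivative of (2.3) in $\lambda$ at fixed $G$.

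On even continuous functions define

$$(Th)(p)=\int K(p,q)\,G(q)^2h(q)\,dq,$$

and let $r(\lambda)$ be the spectral radius. For $\lambda<\lambda_c$ the positive continuous function $h=d\Sigma/d\lambda$ obeys

$$h=h_0+Th,\qquad h_0\ge2\int G\,dp>0.\tag{3.2}$$

Hence $\sup(Th/h)<1$, and

$$r(\lambda)<1\qquad(0\le\lambda<\lambda_c).\tag{3.3}$$

For the rest of this section we assume the following condition.

**(H)** *The limit $a_c$ is positive, and the series $K(0,0)$, evaluated with the propagator $C_{a_c}$, converges at some coupling larger than $\lambda_c$.*

Then $G$ and $\Sigma$ converge uniformly for $|\lambda|\le\lambda_c$, and $|G|\le G_c\le C_{a_c}$, where the subscript $c$ refers to $\lambda_c$. Let $\Psi(\lambda,\sigma)$ be the right side of (2.3) with propagator $1/(a_0+\epsilon-\sigma)$.

By homogeneity, (H) leaves room to enlarge both the coupling and the propagator by a small factor. So $\Psi$ is holomorphic, in the supremum norm, near each point $(\lambda,\Sigma(\lambda))$ with $|\lambda|\le\lambda_c$. Its derivative in $\sigma$ is $T$.

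The kernel $K$ is continuous, and $T_c$ is compact and self-adjoint for the measure $G_c^2\,dp$. By (3.3) and continuity, $r(\lambda_c)\le1$. If the inequality were strict, the implicit function theorem would continue the solution of $\Sigma=\Psi(\lambda,\Sigma)$ through $\lambda_c$. This contradicts Pringsheim's theorem, so

$$r(\lambda_c)=1.\tag{3.4}$$

Since $K>0$, the eigenvalue $1$ is simple and has a positive eigenfunction $\psi$. Write $\sigma=\Sigma_c+\xi\psi+\chi$ with $\langle\psi,\chi\rangle=0$. The component of $\sigma=\Psi$ orthogonal to $\psi$ determines a holomorphic function $\chi=O(|\lambda-\lambda_c|+|\xi|^2)$. The remaining component reads

$$\alpha(\lambda-\lambda_c)+\beta\xi^2+O\big(|\xi|^3+|\xi||\lambda-\lambda_c|+|\lambda-\lambda_c|^2\big)=0,$$

with $\alpha=\langle\psi,\partial_\lambda\Psi\rangle$ and $\beta=\frac12\langle\psi,\partial_\sigma^2\Psi(\psi,\psi)\rangle$. Both are positive, because no diagram contributes negatively and the tadpole contributes strictly positively.

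Therefore $\xi$ is a convergent series in $(\lambda_c-\lambda)^{1/2}$ with nonzero first coefficient. By (2.2) the same holds for $Y-Y_c$, because $\int(a_0+\epsilon)G_c^2\psi\,dp>0$.

Now let $|\lambda|=\lambda_c$ and $\lambda\ne\lambda_c$. The coefficients of $\lambda^0$ and $\lambda^1$ in $G(p)$ are positive, so $|G|\le\theta G_c$ with some $\theta<1$. The spectral radius of $T$ is then at most $\theta^2$, and $Y$ is regular at this point.

Thus $Y$ has exactly one singularity on its circle of convergence, and it is a square root. The transfer theorem$^{11)}$ shows that its coefficients are asymptotic to a positive multiple of $\lambda_c^{-n}n^{-3/2}$. We conclude that (H) implies (3.4) and (1.2). This argument is the usual one for positive systems of equations.$^{11)}$ The real task is to verify (H).

## 4. Renormalization group functions for $d=4$

In this section all lines carry the free propagator $C_a$, with $0<a\le1$ an independent variable. We have

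$$\Pi(a)=\frac1{16\pi^2}\ln\frac1a+O(1),\qquad-\Pi'(a)=2\int C_a^3\,dp\asymp\frac1a.\tag{4.1}$$

We differentiate with respect to the mass and expand in full vertices, in the spirit of ref. 8). Positivity will allow us to keep the exact one-loop constants.

### Reduced diagrams

Three kinds of diagrams are obtained from an irreducible map $D$:

- *Self-energy diagrams* are the diagrams $D\setminus e$.
- *Kernel diagrams* are the diagrams $D\setminus\{e,e'\}$.
- *Vertex diagrams* are obtained by deleting the root vertex, which leaves four cyclically labelled legs.

There are $b_{k+1}$ vertex diagrams with $k$ vertices. Let $u(a)=\lambda+2\lambda^2\Pi+\cdots$ be their sum at zero momenta.

For a set $S$ of vertices of a diagram, let $E(S)$ count the lines and external legs leaving $S$. This number is even. It is at least $4$ for nonempty $S$, unless $S$ is a whole self-energy diagram.

We call $S$ a *block* if $E(S)=4$ and $S$ is not the whole vertex set of $D$. A block and its complement in $D$ are both connected, so a closed curve crossing four lines separates them. A block is therefore a vertex diagram, and shrinking it to a point preserves irreducibility.

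Now mark some lines, and shrink blocks containing no marked line for as long as possible. We call the result *reduced*. The original diagram is recovered by inserting vertex diagrams at the vertices of the reduced one. By (2.1), all diagrams which lead to a given reduced diagram $R$ contribute together at most

$$u^{|R|}A(R).\tag{4.2}$$

### Power counting

For reduced $R$ with $k$ vertices and zero external momenta, we show that

$$A(R)\le B^k/a\tag{4.3}$$

if $R$ is a vertex or kernel diagram with one marked line carrying $C_a^2$. We also show that

$$A(R)\le B^k\ln(2/a)\tag{4.4}$$

if $R$ is a self-energy diagram with two marked lines, each carrying $C_a^{3/2}$. The method is that of ref. 12).

Let the line $l$ carry $C_a^{\nu_l}$. For a connected subgraph $\gamma$, let $E(\gamma)$ count the half-lines at its vertices which do not belong to its lines. Put

$$\omega(\gamma)=\sum_{l\in\gamma}\nu_l-2\,{\rm loops}(\gamma)=\frac{E(\gamma)}2-2+\sum_{l\in\gamma}(\nu_l-1).$$

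Then $\omega(R)=1$ in (4.3), and $\omega(R)=0$ in (4.4).

Every $\gamma\ne R$ with at least one line satisfies $\omega(\gamma)\ge E(\gamma)/8$. This is clear for $E\ge6$. If $E=4$, then $\gamma$ is either a block or a self-energy diagram with one line omitted. In both cases it contains a marked line, so $\omega\ge1/2$.

We use the representation $C_a^\nu=\Gamma(\nu)^{-1}\int_0^\infty t^{\nu-1}e^{-t(a+\epsilon)}dt$. In position space $e^{-t\epsilon}$ is a probability distribution bounded by $B(1+t)^{-2}$. Assign a scale $j_l\ge0$ to each line by $2^{j_l}\le1+t_l<2^{j_l+1}$, and put $J=\max_lj_l$.

Choose a spanning tree greedily, taking lines of smaller scale first. Sum the positions along the tree, and bound the other lines by their suprema. One assignment of scales then contributes at most

$$B^ke^{-a(2^J-1)}\,2^{J\omega(R)}\prod_{i=0}^{J-1}\prod_\gamma2^{-\omega(\gamma)},$$

where $\gamma$ runs over the components formed by the lines with $j_l\le i$.

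Let $\delta_v$ be the difference between the largest and smallest scales at the vertex $v$. This vertex contributes to some $E(\gamma)$ for at least $\delta_v$ values of $i$. Hence the double product is at most $\prod_v2^{-\delta_v/8}$.

Start from a line of scale $J$, and list the other lines so that each shares a vertex with an earlier one. Each vertex is used at most four times. The sum over assignments at fixed $J$ is thus at most

$$2k\Big(\sum_{j\in\mathbb Z}2^{-|j|/32}\Big)^{2k}.$$

The remaining sum over $J$ gives (4.3) and (4.4).

### Upper bounds

The derivative $-\partial_a$ marks one line with $C_a^2$. There are at most $B^k$ marked diagrams with $k$ vertices. Those with two vertices are bubbles: two for the vertex function and three for the kernel.

Put $\Pi_a(P)=\int C_a(l)C_a(l+P)\,dl$, and write $K_a$ for (3.1) with free propagators. Equations (4.1)–(4.3) give, as long as $u$ is below a fixed constant,

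$$\frac{du}{d\Pi}\le2u^2+Bu^3,\tag{4.5}$$

$$-\partial_aK_a(p,q)\le\frac32u^2\sum_\pm\big(-\partial_a\Pi_a(p\pm q)\big)+\frac{Bu^3}a.\tag{4.6}$$

These inequalities hold when all series are truncated at any common order. The bounds derived from them therefore also prove convergence.

At $a=1$ every amplitude is at most one, so $u=\lambda+O(\lambda^2)$ and $K_1=2\lambda+O(\lambda^2)$. From now on we assume that $\lambda$ is small and

$$y\equiv\lambda\Pi(a)\le0.45.\tag{4.7}$$

While $u\le20\lambda$, (4.5) gives $d(1/u)/d\Pi\ge-2-B\lambda$. Thus

$$u\le\frac\lambda{1-2y}+B\lambda^2.\tag{4.8}$$

The right side is below $20\lambda$, so (4.8) holds throughout (4.7).

We integrate (4.6) from $a$ to $1$, splitting the two main terms at $a_\pm=\min\{1,\max(a,\epsilon(p\pm q))\}$. Above $a_\pm$ we use $0\le-\partial_a\Pi_a(P)\le-\Pi'(a)$ and (4.8). Below $a_\pm$ we use $u\le B\lambda$ and, for $b\le\epsilon(P)$,

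$$\Pi_0(P)-\Pi_b(P)\le B\int_{\mathbb R^4}\frac{P^2\,d^4l}{l^2(l^2+P^2)(l+P)^2}\le B.$$

The last term of (4.6) contributes at most $B\lambda^3\ln(1/a)\le B\lambda^2$. The result is

$$K_a(p,q)\le\frac\lambda2\sum_\pm\kappa\big(\lambda\Pi(a_\pm)\big)+B\lambda^2,\qquad\kappa(s)=2+\frac{3s}{1-2s}.\tag{4.9}$$

In particular, $K_a\le B\lambda$.

### Lower bounds

The function $\sqrt\epsilon$ is subadditive, so $\epsilon(l+P)\le(1+\delta)\epsilon(l)+(1+1/\delta)\epsilon(P)$ for $\delta>0$. Route the external momenta of a four-leg diagram with $L$ lines along a spanning tree. This gives

$$A_a(p_1,\dots,p_4)\ge(1+\delta)^{-L}A_{a'}(0),\qquad a'=a+\frac{16}\delta\max_i\epsilon(p_i).\tag{4.10}$$

We next insert two arbitrary vertex diagrams into a marked bubble. We use the identity

$$E(S)+E(S')=E(S\cap S')+E(S\cup S')+2e(S\setminus S',S'\setminus S),\tag{4.11}$$

where $e$ counts the lines between two sets.

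Insertion preserves irreducibility. Indeed, in the closed map let $S$ be the inserted set. Nonempty subsets and proper supersets of $S$ have at least four outgoing lines. By (4.11) and complementation, the same follows for every nonempty proper set.

Different insertions give different marked diagrams. Suppose that $(S_1,S_2)$ and $(S_1',S_2')$ are two splittings into blocks, with the marked line running from the first block to the second. If $S_1'$ met $S_2$, then (4.11) for these two sets would give $8\ge4+4+2$. So $S_1'\subset S_1$, and by symmetry the splittings coincide.

Let $u_n(a)$ and $K^{(n)}(a)$ be the coefficients of $\lambda^n$ in $u$ and $K_a(0,0)$. We claim that for fixed $n\ge2$ and $a\to0$,

$$u_n\ge(1-o(1))(2\Pi)^{n-1},\qquad K^{(n)}\ge(1-o(1))\,3\cdot2^{n-2}\Pi^{n-1}.\tag{4.12}$$

We argue by induction, starting from $u_1=1$. In $-\partial_au_n$ keep only the insertions just described, and restrict the bubble momentum to $\epsilon(l)\le Qa$. This loses a fraction at most $B/Q$ of $\int C_a^3$.

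Apply (4.10) and the induction hypothesis to the two inserted diagrams, noting that $\Pi(a')/\Pi(a)\to1$. Since $Q$ can be arbitrarily large and $\delta$ arbitrarily small,

$$\frac{du_n}{d\Pi}\ge(1-o(1))\,2(n-1)(2\Pi)^{n-2}.$$

The same holds for $K^{(n)}$ with the prefactor $2$ replaced by $3$. Integration gives (4.12). The coefficients found for $K^{(n)}$ are exactly the Taylor coefficients of $\kappa$.

## 5. $d=4$ one matrix model

We first find the spectral radius of $T$ for free propagators, under (4.7). It is the norm of the operator with kernel $K_a/\lambda$ for the measure $d\mu=\lambda C_a^2\,dp$. Introduce

$$s(p)=\frac\lambda{16\pi^2}\max\Big\{0,\ \ln\frac1{a+\epsilon(p)}\Big\}.$$

Direct integration gives $\mu\{p:s(p)\le s\}=\min(s,y)+O(\lambda)$ for $s\ge0$.

Fix $\eta>0$, and consider the pairs for which $s(p)$, $s(q)$ and $|s(p)-s(q)|$ all exceed $\eta$. On this set $\epsilon(p\pm q)\asymp a+\max(\epsilon(p),\epsilon(q))$ for small $\lambda$. As $\lambda\to0$ we then have, uniformly,

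$$K_a(p,q)/\lambda-\kappa\big(\min\{s(p),s(q)\}\big)\to0.\tag{5.1}$$

The upper bound is (4.9). For the lower bound, apply (4.10) and (4.12) to finitely many orders, and then let the number of orders grow and $\delta\to0$.

The remaining pairs have measure $O(\eta+\lambda)$, and $K_a/\lambda$ is bounded. Thus (5.1) holds in the Hilbert–Schmidt norm. The spectral radius is therefore $\rho(y)+o(1)$, uniformly in (4.7), where $\rho(y)$ is the largest eigenvalue of the kernel $\kappa(\min\{s,s'\})$ on $L^2(0,y)$. The function $\rho$ is continuous and strictly increasing.

To solve $\rho(y)=1$, let $h$ be an eigenfunction with eigenvalue one, and put $\varphi(s)=\int_s^yh$. Differentiation shows that the eigenvalue equation is equivalent to

$$\varphi''+\frac3{(1-2s)^2}\,\varphi=0,\qquad\varphi'(0)=-2\varphi(0),\qquad\varphi(y)=0.\tag{5.2}$$

With $\ell=\ln(1-2s)$, the first two conditions give

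$$\varphi=e^{\ell/2}\Big(\cos\frac\ell{\sqrt2}+\frac1{\sqrt2}\sin\frac\ell{\sqrt2}\Big).$$

Up to its first zero this function is concave and decreasing, so $h=-\varphi'$ is positive. Hence $\rho(y_*)=1$ at that zero, which is

$$y_*=\frac12\Big(1-e^{-\sqrt2\arctan\sqrt2}\Big)=0.3705\ldots\tag{5.3}$$

We now return to the full propagator, with $\lambda<\lambda_c$ and $a=a(\lambda)$, still under (4.7). A self-energy diagram with at least two vertices has two line-disjoint paths between its ends, by irreducibility and Menger's theorem. Write $x_1^2$ as the product of the sums of displacements along these paths. Each resulting term has $\partial_1G$ on two different lines.

We apply (2.6) and (2.5), sum over all pairs of lines, and use (4.2), (4.4) and (4.8). This gives

$$\zeta\le2(2+\zeta)\sum_{k\ge2}(Bu)^k\ln\frac2a\le B\lambda(2+\zeta).$$

Since $\zeta$ is finite, $\zeta\le B\lambda$. By (2.5) and (2.7),

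$$(1-B\lambda)\,C_a\le G\le C_a.\tag{5.4}$$

The term of order $k$ in $T$ contains $2k$ propagators. So $T$ lies pointwise between the free operators at the couplings $\lambda(1-B\lambda)^2$ and $\lambda$. With $y(\lambda)=\lambda\Pi(a(\lambda))$, and using (2.4), we obtain

$$r(\lambda)=\rho(y(\lambda))+o(1)\qquad(a_0\to0),\tag{5.5}$$

uniformly while $y(\lambda)\le0.45$.

The function $y(\lambda)$ is continuous and starts from zero. For small $a_0$ it cannot reach $0.4$, because $\rho(0.4)>1$ would contradict (3.3). Hence $a_c>0$ and $\lambda_c\Pi(a_c)\le0.4$.

By (4.9), the kernel series still converges at $\lambda\Pi(a_c)=0.45$. This verifies (H) and proves (1.2). Equations (3.4) and (5.5) then give $\lambda_c\Pi(a_c)\to y_*$, which is (1.3) by (4.1).

The critical coupling itself follows from $a_0-a_c=\Sigma_c(0)$. By (4.9), the terms of $\Sigma_c(0)$ other than the tadpole are at most $\int(K(0,q)-2\lambda_c)G_c(q)\,dq=O(\lambda_c^2)$. Since $a_c$ is exponentially small, (5.4) gives

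$$\lambda_c=\frac{a_0}{2W}(1+o(1)),\qquad W=\int\frac{dp}{\epsilon(p)}.\tag{5.6}$$

## 6. $d\ge5$ one matrix model

Now $\Pi(0)$ is finite, and a simpler bound suffices. A graph contains two line-disjoint spanning trees if every partition of its vertices into $m$ classes is crossed by at least $2(m-1)$ lines.$^{13)}$ An irreducible map has at least $2m$ crossing lines for $m\ge2$, so every kernel diagram satisfies this condition.

The $2k-2$ lines of a kernel diagram thus form two spanning trees. The Schwarz inequality in position space gives, for arbitrary propagators $G_l$,

$$A\le\prod_l\|G_l\|_2.\tag{6.1}$$

For small $a_0$, (2.4) and (2.5) then imply

$$K\le\sum_k(2k-1)b_k\lambda^k\Pi(0)^{k-1}\le3\lambda,\qquad\|T\|\le\frac12.\tag{6.2}$$

If $a_c$ were positive, (H) would hold, and (3.4) would contradict (6.2). Hence $a_c=0$, that is, $\Sigma_c(0)=a_0$. By (3.2) and (6.2), $d\Sigma/d\lambda$ stays bounded up to $\lambda_c$.

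The quantity $\zeta$ also stays bounded. In a self-energy diagram with $k\ge2$ vertices, use $x_1^2\le(2k-1)\sum_l(x_l)_1^2$, where $x_l$ is the displacement along the line $l$. By (2.6), $x_1^2\tilde G(x)\le5(2+\zeta)\Pi(0)$. Bounding the other lines by (6.1) gives $\zeta\le B\lambda^2(2+\zeta)$.

Let $G_n$ and $\Sigma_n$ be the terms of order $n$ of the bare series at $\lambda=\lambda_c$, including the factor $\lambda_c^n$. Put

$$z_n=\int G_n\,dp=\max_x\tilde G_n(x).$$

By (2.2), it is enough to prove $z_n\asymp n^{-d/2}$.

Take independent steps $X_i$ with ${\rm Prob}(X_i=n)=\Sigma_n(0)/a_0$, and put $\tau_j=X_1+\dots+X_j$. The steps are positive integers. They have a finite mean $\bar X$, since $d\Sigma/d\lambda$ is bounded. Expanding (2.2) and using (2.1), we find

$$G_n(p)\le\sum_{j\ge0}{\rm Prob}(\tau_j=n)\,a_0^j\,C_{a_0}(p)^{j+1},\tag{6.3}$$

with equality at $p=0$.

### Lower bound

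Since ${\rm Prob}(X_i=1)>0$, the renewal theorem gives $G_n(0)\to1/(a_0\bar X)$. Also $G_n(0)\le1/a_0$ for all $n$. The identity $\sum_xx_1^2\tilde G(x)=(2+\zeta)G(0)^2$, taken at order $n$, gives

$$\sum_xx_1^2\tilde G_n(x)\le(2+\zeta_c)(n+1)/a_0^2.$$

By Chebyshev's inequality, half of the mass of $\tilde G_n$ lies in a box of $O(n^{d/2})$ sites. Thus $z_n\ge{\rm const}\cdot n^{-d/2}$.

### Upper bound

For $j\ge1$ we have $(1+\epsilon/a_0)^{-2j-2}\le B(a_0/j\epsilon)^{9/4}$, and $\epsilon^{-9/4}$ is integrable for $d\ge5$. So (6.3) gives

$$\sum_n\|G_n\|_2\le\Pi(0)^{1/2}+Ba_0^{1/8}\sum_{j\ge1}j^{-9/8}\le B.\tag{6.4}$$

Put $M_n=\max_{m\le n}(m+1)^{d/2}z_m$. Consider a contribution to $\Sigma_n$ from an irreducible map with $k$ vertices. The orders of its $2k-1$ lines add up to $n-k$, so the largest order $m$ satisfies $n/2k\le m+1\le n$. Bound that line by $z_m$, and the others by (6.1) and (6.4). We obtain

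$$\Sigma_n(0)\le\sum_k(2k-1)b_k\lambda_c^kB^{2k-2}\Big(\frac{2k}n\Big)^{d/2}M_{n-1}\le B\lambda_c\,n^{-d/2}M_{n-1}.\tag{6.5}$$

Next put $W_j=a_0^j\int C_{a_0}^{j+1}dp$. This sequence decreases, is $O(j^{-d/2})$ at fixed $a_0$, and satisfies $\sum_jjW_j=a_0\Pi(0)$. By (6.3),

$$z_n\le\sum_jW_j\,{\rm Prob}(\tau_j=n).$$

We split this sum according to the largest step, as in the Fuk–Nagaev inequality.$^{14)}$

If some step is at least $n/d$, condition on the other steps. The probability is at most $j\max_{n/d\le m\le n}\Sigma_m(0)/a_0$. By (6.5), the total contribution is at most $B\lambda_cn^{-d/2}M_{n-1}$.

Suppose instead that all $j$ steps are smaller than $n/d$. For $J\le j<2J$ these events are disjoint, and each implies $\sum_{i\le2J}X_i1_{X_i<n/d}\ge n$. By Chernoff's bound, this has probability at most $(2eJ\bar X/n)^d$. Multiplying by $W_J$ and summing over $J=1,2,4,\ldots\le n$ gives $O(n^{-d/2})$.

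Altogether,

$$(n+1)^{d/2}z_n\le{\rm const}+B\lambda_cM_{n-1},$$

where the constant is independent of $n$. For small $a_0$ we have $B\lambda_c\le1/2$, so $M_n$ is bounded. This completes the proof of (1.4).

## 7. Discussion

We have shown that the renormalized expansion converges at the critical point of the model (1.1) for all $d\ge4$ and small bare mass. It gives $\gamma_{st}$ with no truncation and no added touching interaction.

The mechanism in $d=4$ can be read from (5.2). The scaled single-trace coupling $U=1/(1-2s)$ and the singlet coupling $V=-\varphi'/\varphi$ obey

$$\frac{dU}{ds}=2U^2,\qquad\frac{dV}{ds}=V^2+3U^2.\tag{7.1}$$

The ratio $v=V/U$ satisfies $dv/ds=U(v^2-2v+3)$, which has no real fixed point. So $V$ diverges at $s=y_*$, before $U$ diverges at $s=1/2$.

The absence of a real double-trace fixed point is a known perturbative sign of instability,$^{15)}$ and it resembles the scenario of ref. 5). What is new here is the proof that it governs the large orders of the complete planar series. The first order of the renormalized expansion, which is a vector model, would put the critical point at $y=1/2$. The higher orders move it into the region where convergence can be proved.

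For $d\ge5$ the singlet channel never becomes critical, and the mass of the matrix field vanishes first. The exponent in (1.4) is that of a closed random walk. This suggests that the typical surface is a long ring, although we have not proved a statement about its geometry. In any case, $c>1$ alone does not force $\gamma_{st}=1/2$.

The threshold on $a_0$ is not explicit. The proof does not cover $d=2,3$, where no small parameter controls the higher diagrams at the critical point. It also leaves open the gauged and $n$-Ising models of ref. 3).

## References

1) E. Brézin, C. Itzykson, G. Parisi and J.B. Zuber, Commun. Math. Phys. **59** (1978), 35.

2) V.G. Knizhnik, A.M. Polyakov and A.B. Zamolodchikov, Mod. Phys. Lett. **A3** (1988), 819.

3) S. Hikami, *Renormalized expansions for matrix models*, UT-KOMABA/94/13 (1994).

4) B. Durhuus, J. Fröhlich and T. Jónsson, Nucl. Phys. **B240** (1984), 453. J. Ambjørn, B. Durhuus, J. Fröhlich and P. Orland, Nucl. Phys. **B270** (1986), 457. B. Durhuus, Nucl. Phys. **B426** (1994), 203.

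5) F. David, *A scenario for the $c>1$ barrier in non-critical bosonic strings*, hep-th/9610037.

6) S.R. Das, A. Dhar, A.M. Sengupta and S.R. Wadia, Mod. Phys. Lett. **A5** (1990), 1041. L. Alvarez-Gaumé, J.L.F. Barbón and C. Crnković, Nucl. Phys. **B394** (1993), 383. B. Stufler, arXiv:2608.21063, and references therein.

7) J. Zinn-Justin, *$O(N)$ vector field theories in the double scaling limit*, hep-th/9112048.

8) G. 't Hooft, Commun. Math. Phys. **86** (1982), 449; **88** (1983), 1. V. Rivasseau, Commun. Math. Phys. **95** (1984), 445.

9) G. Ferretti, *On the large $N$ limit of 3D and 4D Hermitian matrix models*, hep-th/9504013.

10) W.T. Tutte, Can. J. Math. **15** (1963), 249. The irreducible maps are the medial maps of the nonseparable maps counted there.

11) P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge, 2009), Chapters VI and VII.

12) J. Feldman, J. Magnen, V. Rivasseau and R. Sénéor, Commun. Math. Phys. **98** (1985), 273.

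13) W.T. Tutte, J. London Math. Soc. **36** (1961), 221. C.St.J.A. Nash-Williams, ibid., 445.

14) S.V. Nagaev, Ann. Probab. **7** (1979), 745.

15) A. Dymarsky, I.R. Klebanov and R. Roiban, JHEP **08** (2005), 011. E. Pomoni and L. Rastelli, arXiv:0805.2261.
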